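# A short proof of the existence theorem for vector bundles on primary Kodaira surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aprodu, Brînzănescu and Toma proved that a primary Kodaira surface carries a holomorphic vector bundle of rank $r\ge2$ with Chern classes $c_1\in NS(X)$ and $c_2\in\mathbb Z$ exactly when the discriminant is non-negative. We give a short, self-contained proof in all ranks. Up to a positive factor, the discriminant is the self-intersection of a divisor on a product of two elliptic curves, and Riemann–Roch provides the curve from which the bundle is built.

## 1. Introduction

A *primary Kodaira surface* is a topologically non-trivial holomorphic principal bundle $\pi:X\to B$ whose base $B$ and structure group $E$ are elliptic curves. Let $NS(X)\subset H^2(X,\mathbb Z)$ be the group of first Chern classes of holomorphic line bundles, torsion included. Put
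$$
\Delta(r,c_1,c_2)=\frac1r\Big(c_2-\frac{r-1}{2r}\,c_1^2\Big).
$$

**Theorem** (Aprodu–Brînzănescu–Toma [ABT]). *Let $X$ be a primary Kodaira surface, and let $r\ge 2$, $c_1\in NS(X)$ and $c_2\in\mathbb Z$. There is a holomorphic vector bundle of rank $r$ on $X$ with Chern classes $c_1,c_2$ if and only if $\Delta(r,c_1,c_2)\ge0$.*

### Previous results

Bănică and Le Potier [BL] proved that $\Delta\geq0$ is necessary on every non-algebraic surface. Toma [To] proved sufficiency on primary Kodaira surfaces when $r\Delta\in\mathbb Z$, using unramified coverings and deformations of sheaves.

The proof in [ABT] is, to my knowledge, the only previous one that covers all ranks. It uses [To] to reduce to the case $\gcd(r,r^2\Delta)=1$. It then glues two elliptic curves along an anti-isometry of their $r$-torsion groups. If the anti-isometry is irreducible, a theorem of Weil [We] gives a genus-two cover of $B$. Otherwise Kani's reducibility criterion [Ka] gives two elliptic covers. The Chern classes of the resulting direct images are computed separately in the two cases.

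In rank two, Brînzănescu and Moraru [BM] gave another proof, as part of their treatment of all non-Kähler elliptic surfaces. They use spectral curves in $B\times\operatorname{Pic}^0(E)$, the ruled surface obtained by dividing this product by an involution, and the Segre–Nagata bound on its invariant. They remark that their techniques also apply in higher rank. Spectral covers of fibrewise semistable bundles of any rank are studied in [BHT].

### What is new

The contribution of this paper is a simpler proof of the full theorem. Its key step is Lemma 2, where one Riemann–Roch count produces the required cover of $B$ for every rank and every $\Delta\ge0$. We allow the curve to be singular, reducible or non-reduced, and we never need to know its genus.

This removes the reduction to the coprime case, the deformation argument, the Weil pairing, and the theorems of Weil and Kani. It needs no ruled surface or Segre–Nagata bound, and no computation of $H^2(X,\mathbb Z)$ or $NS(X)$.

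The surrounding ideas are known. Direct images of line bundles under base change are used in [To, ABT]. Spectral curves and elementary modifications are standard tools on elliptic fibrations [FMW, BM]. The bundle $W$ in Lemma 2 is a rank-$r$ analogue of the rank-two bundle $V_\delta$ of [BM], whose sections are also studied in [AMT, Bo]. Lemma 1 is known (see [Br], [Te] and [BM, §2]), as is the necessity of $\Delta\ge0$. We prove both for completeness.

We use only textbook results: Riemann–Roch, Serre duality, the Leray spectral sequence, cohomology and base change, and the basic properties of $\operatorname{Pic}^0$ of an elliptic curve.

## 2. Line bundles

All bundles and maps are holomorphic. "General" means "outside a finite set" when applied to points of $B$. Compact Riemann surfaces may be disconnected. The degree of a map is summed over the components of its source, and a constant map has degree $0$. We write $\Gamma_v$ for the graph of a map $v$.

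Let $F_b=\pi^{-1}(b)$, with class $[F]\in H^2(X,\mathbb Z)$. The characteristic class of the $E$-bundle $X$ is a non-zero element of $H^2(B,\pi_1(E))\cong H^2(B,\mathbb Z)^2$. Its pull-back to $X$ vanishes, since a principal bundle becomes trivial on its own total space. Hence
$$
[F]\ \text{ is a torsion class.} \tag{1}
$$
It follows that every line bundle on $X$ has degree $0$ on the fibres, and that every irreducible curve in $X$ is a fibre.

The tangent bundle of $X$ is an extension of $\pi^*T_B\cong\mathcal O_X$ by $\mathcal O_X$. So $K_X$ is trivial, and Riemann–Roch for a vector bundle $V$ reads
$$
\chi(V)=\operatorname{ch}_2(V)=\tfrac12c_1(V)^2-c_2(V). \tag{2}
$$

Put $J=\operatorname{Pic}^0(E)$, identified with $E$ by $a\mapsto\mathcal O_E([a]-[0])$. Let $\rho:Y\to C$ be any principal $E$-bundle over a Riemann surface. Translations act trivially on $J$, so $\operatorname{Pic}^0$ of each fibre is canonically $J$. A line bundle $L$ on $Y$ of degree $0$ on the fibres therefore defines a holomorphic map
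$$
v:C\to J,\qquad x\mapsto L|_{\rho^{-1}(x)},
$$
which we call its *type*. By cohomology and base change (the seesaw principle), two line bundles have the same type exactly when they differ by the pull-back of a line bundle on $C$.

**Lemma 1.** *Let $C$ be compact. Every map $v:C\to J$ is the type of a line bundle on $Y$, and every line bundle $L$ of type $v$ has $\chi(L)=-\deg v$.*

*Proof.* Over a small disc $U\subset C$ we have $Y|_U\cong U\times E$, and $\mathcal O(\Gamma_v-\Gamma_0)$ has type $v$. By seesaw, these bundles agree on overlaps locally over $C$. They therefore define a section of $R^1\rho_*\mathcal O_Y^*$. The Leray sequence
$$
\operatorname{Pic}(Y)\to H^0(C,R^1\rho_*\mathcal O_Y^*)\to H^2(C,\mathcal O_C^*)
$$
is exact, and its last term vanishes by the exponential sequence. This proves existence.

To compute $\chi(L)$, assume that $C$ is connected. If $v\equiv0$, then $\operatorname{ch}(L)$ and $\operatorname{td}(Y)$ are both pulled back from $C$, so $\chi(L)=0$. Otherwise, over each small disc $U$ there is an exact sequence
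$$
0\to L\to\mathcal O(\Gamma_v)\to\mathcal O(\Gamma_v)|_{\Gamma_0}\to0 .
$$
As $\mathcal O(\Gamma_v)$ has degree $1$ on the fibres, $\rho_*\mathcal O(\Gamma_v)=\mathcal O_U$ and $R^1\rho_*\mathcal O(\Gamma_v)=0$. Thus $\rho_*L$ and $R^1\rho_*L$ are locally the kernel and cokernel of the inclusion $\mathcal O_U\to\mathcal O_U(v^*[0])$. So $\rho_*L=0$, and $R^1\rho_*L$ is a torsion sheaf of total length $\deg v$. Hence $\chi(L)=-\deg v$. ∎

## 3. The covering curve

**Lemma 2.** *Let $u:B\to J$ be a map of degree $n$. Let $r\ge2$ and $c$ be integers with $(r-1)n+rc\ge0$. Then there are a compact Riemann surface $C$, a finite map $f:C\to B$ of degree $r$, and a map $v:C\to J$ such that:*

1. *$\deg v\le n+c$;*
2. *for general $b\in B$, the $r$ points $v(x)$, $x\in f^{-1}(b)$, have sum $u(b)$ and are not all equal.*

*Proof.* Let $p:B\times J\to B$ be the projection, with fibres $\Phi_b$. On this abelian surface,
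$$
\Gamma_u^2=\Gamma_0^2=\Phi_b^2=0,\qquad \Gamma_u\cdot\Gamma_0=n,\qquad \Gamma_u\cdot\Phi_b=\Gamma_0\cdot\Phi_b=1 .
$$
Fix $b_0\in B$ and put
$$
H=\Gamma_u+(r-1)\Gamma_0+(c+1)\Phi_{b_0},\qquad W=p_*\mathcal O(H).
$$
Since $H$ has degree $r>0$ on the fibres, $W$ is a vector bundle of rank $r$ and $R^1p_*\mathcal O(H)=0$. Riemann–Roch on $B$ and on $B\times J$ gives
$$
\deg W=\chi(W)=\chi(\mathcal O(H))=\tfrac12H^2=(r-1)n+rc+r\ \ge\ r .
$$
So $W$ has $r$ sections that are linearly independent over $\mathbb C$. Their wedge product is a section of a line bundle of positive degree, and hence vanishes at some point $b_1$. A non-trivial linear combination of the $r$ sections therefore vanishes at $b_1$. This gives an effective divisor linearly equivalent to $H-\Phi_{b_1}$.

Remove all fibres of $p$ from this divisor, and call the result $D$. Then
$$
D\cdot\Phi_b=r,\qquad D\cdot\Gamma_0\le(H-\Phi_{b_1})\cdot\Gamma_0=n+c,\qquad D|_{\Phi_b}\sim[u(b)]+(r-1)[0]. \tag{3}
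$$
By Abel's theorem, the last relation says that the $r$ points of $D|_{\Phi_b}$ have sum $u(b)$.

For general $b$ these points are not all equal, unless $D=r\Gamma_w$ for some $w:B\to J$. In that event, choose $t\in J$ with $2t\ne0$ and replace $D$ by $(r-2)\Gamma_w+\Gamma_{w+t}+\Gamma_{w-t}$. This preserves (3), and the points are no longer all equal.

Let $C$ be the disjoint union of the normalizations of the components of $D$, each repeated according to its multiplicity. Let $(f,v):C\to B\times J$ be the natural map. Then $f$ is finite of degree $D\cdot\Phi_b=r$, and $\deg v=D\cdot\Gamma_0$. For general $b$ we have $D|_{\Phi_b}=\sum_{x\in f^{-1}(b)}[v(x)]$. Both assertions follow. ∎

## 4. Proof of the Theorem

### Sufficiency

Choose a line bundle $\delta$ on $X$ with $c_1(\delta)=c_1$. Let $u:B\to J$ be its type and put $n=\deg u$. By Lemma 1 and (2), $n=-c_1^2/2$. The hypothesis thus becomes
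$$
(r-1)n+rc_2=r^2\Delta(r,c_1,c_2)\ge0 .
$$
Apply Lemma 2 with $c=c_2$ to obtain $C,f,v$, and put
$$
k=n+c_2-\deg v\ \ge 0 .
$$

**Step 1: a direct image.** By Lemma 1, the principal $E$-bundle $Y=X\times_BC\to C$ carries a line bundle $L$ of type $v$. The projection $\varphi:Y\to X$ is a base change of $f$, so it is finite and flat of degree $r$. Hence $V=\varphi_*L$ is a vector bundle of rank $r$, with
$$
\chi(V)=\chi(L)=-\deg v .
$$
For general $b$, the map $f$ is unramified over $b$, and so
$$
V|_{F_b}\cong\bigoplus_{x\in f^{-1}(b)}v(x). \tag{4}
$$
By Lemma 2, the type of $\det V$ agrees with $u$ at general points, and hence everywhere. So $\det V\otimes\delta^{-1}$ is pulled back from $B$, and
$$
c_1(V)=c_1+N[F]
$$
for some integer $N$. By (1), we may take $N\ge1$.

**Step 2: an elementary modification.** Choose $N$ distinct general fibres $F_1,\dots,F_N$. We claim that there are line bundle quotients $V|_{F_i}\to Q_i$ with
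$$
\deg Q_1=k,\qquad \deg Q_2=\dots=\deg Q_N=0 .
$$
For a quotient of degree $0$, take any summand in (4). If $k>0$, let $Q_1$ be any line bundle of degree $k$ on $F_1$. By Lemma 2, the decomposition (4) of $V|_{F_1}$ has two non-isomorphic summands $\lambda_1,\lambda_2$. Since multiplication by $k$ is surjective on an elliptic curve, we can write
$$
Q_1\otimes\lambda_j^{-1}\cong\mathcal O_{F_1}(k[q_j])\qquad(j=1,2).
$$
Here $q_1\ne q_2$, because $\lambda_1\not\cong\lambda_2$. The corresponding maps $\lambda_j\to Q_1$ have no common zero, so $\lambda_1\oplus\lambda_2\to Q_1$ is surjective. This proves the claim.

Now put
$$
V'=\ker\Big(V\to\bigoplus_{i=1}^NQ_i\Big).
$$
Near a point of $F_i$, this sheaf has a basis $ze_1,e_2,\dots,e_r$, where $z$ is a local equation of $F_i$ and $e_1,\dots,e_r$ is a suitable frame of $V$. So $V'$ is a vector bundle of rank $r$, and
$$
c_1(V')=c_1(V)-N[F]=c_1\quad\text{in }H^2(X,\mathbb Z).
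$$
Moreover $\chi(Q_i)=\deg Q_i$, so
$$
\chi(V')=-\deg v-k=-n-c_2=\tfrac12c_1^2-c_2 .
$$
By (2), $c_2(V')=c_2$. Thus $V'$ is the required bundle. ∎

### Necessity

Let $V$ be a vector bundle of rank $r$ with Chern classes $c_1,c_2$, and put $G=V\otimes V^*$. Then $c_1(G)=0$, and (2) gives $\chi(G)=-2r^2\Delta(r,c_1,c_2)$. We must show that $\chi(G)\le0$.

We claim that non-zero maps $s_i:L_i\to G$ from line bundles of pairwise distinct types are generically linearly independent. If not, take a minimal dependent family $s_0,\dots,s_m$. By Cramer's rule, $s_0=\sum_{i\ge1}s_ig_i$ for unique meromorphic sections $g_i$ of $L_i\otimes L_0^{-1}$. Some $g_i$ is non-zero. Its divisor is a combination of fibres, since $X$ contains no other curves. Then $L_i$ and $L_0$ have the same type, a contradiction.

So the line bundles admitting a non-zero map to $G$ have at most $r^2$ different types. By Lemma 1, we can choose a line bundle $M$ of constant type $a\in J$ such that neither $a$ nor $-a$ is among them. Then $H^0(G\otimes M)=0$, and Serre duality gives
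$$
H^2(G\otimes M)\cong H^0(G\otimes M^{-1})^*=0 .
$$
Lemma 1 and (2) give $c_1(M)^2=0$. Since $c_1(G)=0$, another application of (2) yields
$$
\chi(G)=\chi(G\otimes M)=-h^1(G\otimes M)\le0 .
$$
This completes the proof of the Theorem. ∎
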